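\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Density of rational curves and points on hyperk\"ahler
fourfolds with a loxodromic birational map\\[4mm]}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
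\end{center}

\begin{abstract}
A variety has potentially dense rational points if its points over some
finite extension of the ground field are Zariski dense. We prove
potential density for hyperk\"ahler fourfolds of the known deformation
types which have a birational self-map with first dynamical degree
greater than one. In fact, the rational curves defined over a single
finite extension are dense. For $K3^{[2]}$-type this applies to all but
finitely many Picard lattices of rank at least three, and to the
lattices of rank two which represent neither $0$ nor $-2$.
\end{abstract}

\section{Introduction}

Bogomolov and Tschinkel \cite{BT} showed that a K3 surface over a number
field with infinitely many automorphisms has potentially dense rational
points. Their proof moves one rational curve by the automorphisms.
Campana's conjecture \cite{Cam} predicts potential density for all
hyperk\"ahler varieties, and one may ask whether a self-map can be used
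to prove it in higher dimension. We answer this question for loxodromic
maps of fourfolds (Definition \ref{lox}).

\begin{theorem}\label{main1}
Let $X$ be a hyperk\"ahler fourfold of $K3^{[2]}$-type or of generalized
Kummer type over a field $K$ of characteristic zero. Suppose that
$X_{\overline K}$ has a loxodromic birational self-map. Then there is a
finite extension $K'$ of $K$ such that the images of the non-constant
morphisms $\P^1_{K'}\to X_{K'}$ are Zariski dense in $X$. In particular,
$X(K')$ is Zariski dense.
\end{theorem}

The deformation type is needed only to supply a uniruled divisor; see
Theorem \ref{general}. For $K3^{[2]}$-type, the existence of a loxodromic
map can be read off from the Picard lattice.

\begin{theorem}\label{main2}
Let $X$ be a fourfold of $K3^{[2]}$-type over a field of characteristic
zero, with geometric Picard lattice $S$. Suppose that $S$ has rank $2$
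and represents neither $0$ nor $-2$, or that $S$ has rank at least $3$
and does not belong to a fixed list of $312$ lattices. Then the
conclusion of Theorem \ref{main1} holds for $X$.
\end{theorem}

Self-maps have been used to prove potential density for particular
families. Amerik and Voisin \cite{AV} treated the varieties of lines on
sufficiently general cubic fourfolds, and Hassett and Tschinkel
\cite{HT} those on cubics containing a cubic scroll. Amerik \cite{Am}
and Amerik and Lozhkin \cite{AL} treated certain Hilbert squares and
cubes. These arguments rely on special subvarieties provided by the
geometry of the example. The theorem of Matsuzawa and Xie \cite{MX} on
dense orbits of birational maps requires the first dynamical degree to
exceed the third, whereas for our maps the two are equal.

Potential density on hyperk\"ahler varieties is also the subject of two
recent preprints. Gong \cite{Go} considers the known deformation types,
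and \cite{PD} studies fourfolds by means of covering Lagrangian abelian
families. We have not compared their hypotheses with ours in full, so
the assertions about rational points may overlap. Our argument uses no
Lagrangian family, and it proves the stronger assertion about rational
curves over one field.

On a surface, every infinite orbit of a curve is dense. On a fourfold
the orbit can be trapped in an invariant surface, and countably many
such surfaces might contain all the rational curves defined over
$\overline\Q$. We exclude this in two steps. First we use $p$-adic
interpolation of iterates \cite{BGT,Po}, applied to potential density in
\cite{ABR}, to choose curves for which any trapping surface is
birational to a K3 surface and has bounded period. Then we bound the
degree of the surface in terms of the degree of the curve
(Proposition \ref{degree}). This bound is the main new point.

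\section{Basic notions}

It is enough to treat a finitely generated field $K$. We fix an
algebraic closure $k$ of $K$ and an embedding $k\subset\C$. Subvarieties,
maps and N\'eron--Severi groups are taken over $k$, unless another field
is named. The existence results over $\C$ quoted below hold over $k$ as
well, by spreading out and specializing.

\begin{definition}
A smooth projective variety $X$ is {\em hyperk\"ahler} if $X(\C)$ is
simply connected and $H^0(X,\Omega^2_X)$ is spanned by an everywhere
non-degenerate form $\sigma$. It is of {\em $K3^{[2]}$-type}, or of
{\em generalized Kummer type}, if $X_\C$ is a deformation of the Hilbert
square of a K3 surface, or of a generalized Kummer variety.
\end{definition}

The group $\Pic(X)=\NS(X)$ carries the Beauville--Bogomolov--Fujiki form
$q$, of signature $(1,\rho-1)$. We use the following properties
\cite{Hu,Bo}. Let $H$ be ample.
\begin{itemize}
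\item A non-zero effective divisor $E$ has $q(E,H)>0$, and distinct prime
divisors $E,E'$ have $q(E,E')\geq0$.
\item A class $L\in\NS(X)_\R$ with $q(L)>0$ and $q(L,H)>0$ is big.
\item A birational self-map $f$ of $X$ is an isomorphism in codimension
one. It acts on $\NS(X)$ by an isometry $f^*$ which preserves the
positive cone, and $(f^j)^*=(f^*)^j$.
\end{itemize}

\begin{definition}\label{lox}
The map $f$ is {\em loxodromic} if the spectral radius $\lambda$ of $f^*$
on $\NS(X)_\R$ is greater than $1$. A prime divisor is {\em periodic} if
it is its own strict transform under some $f^j$ with $j>0$.
\end{definition}

By the classification of isometries of hyperbolic space, a loxodromic
map gives an invariant decomposition
\begin{equation}\label{dec}
\NS(X)_\R=\R\alpha_+\oplus\R\alpha_-\oplus N,
\qquad f^*\alpha_\pm=\lambda^{\pm1}\alpha_\pm .
\end{equation}
Here $\alpha_\pm$ are isotropic, and $N$ is their orthogonal complement,
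which is negative definite. The same holds for an automorphism of a
smooth projective surface with spectral radius greater than $1$, with
the intersection form in place of $q$.

We shall need four further results.

\begin{theorem}[Wierzba--Wi\'sniewski \cite{WW}]\label{flops}
A birational map between hyperk\"ahler fourfolds is a finite composition
of Mukai flops. Each flop is an isomorphism outside a finite union of
projective planes on either side.
\end{theorem}

\begin{theorem}[{Charles--Mongardi--Pacienza \cite{CMP};
Mongardi--Pacienza \cite[Theorem 1.5]{MP}}]\label{uniruled}
Let $X$ be of $K3^{[2]}$-type or of generalized Kummer type, and let $H$
be ample. Then $|mH|$ contains a uniruled divisor for some $m>0$.
\end{theorem}

\begin{theorem}[Cantat \cite{Can}]\label{cantat}
If an automorphism of a smooth projective surface $Y$ has spectral radius
greater than $1$ on $\NS(Y)_\R$, then $Y$ is birational to $\P^2$ or to an
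abelian, K3 or Enriques surface.
\end{theorem}

We write $\Z_p\langle x\rangle$ for the ring of power series over $\Z_p$
in the variables $x=(x_1,\dots,x_n)$ whose coefficients tend to zero.

\begin{theorem}[Poonen \cite{Po}; see also \cite{BGT}]\label{flow}
Let $p\geq3$, and let $F\in\Z_p\langle x\rangle^n$ satisfy
$F(x)\equiv x \pmod p$. Then there is $\phi\in\Z_p\langle s,x\rangle^n$
with $\phi(j,x)=F^j(x)$ for all integers $j\geq0$.
\end{theorem}

\section{Main results}

From now on $X$ is a hyperk\"ahler fourfold and $f$ is a loxodromic
birational self-map. We fix a very ample divisor $H$ and normalize
\eqref{dec} so that $H-\alpha_+-\alpha_-\in N$. The class
$L=\alpha_++\alpha_-$ satisfies $q(L,H)=q(L)>0$, so it is big. Fix a
decomposition
\begin{equation}\label{big}
L=A+E,
\end{equation}
where $A$ is an ample real class and $E$ is an effective $\R$-divisor.
A {\em $K'$-rational curve} will mean the image of a non-constant
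morphism $\P^1_{K'}\to X_{K'}$.

\begin{lemma}\label{periodic}
There are only finitely many periodic prime divisors, and their classes
lie in $N$.
\end{lemma}

\begin{proof}
A class fixed by a power of $f^*$ lies in $N$. Suppose that some distinct
periodic prime divisors are linearly dependent in $\NS(X)_\R$. Separating
the positive and negative coefficients, we write one class $\beta\in N$
as the class of two effective divisors which have no common component
and are not both zero. Then $q(\beta)\geq0$, so $\beta=0$. This
contradicts $q(\beta,H)>0$. Hence there are at most $\dim N$ periodic
prime divisors.
\end{proof}

The next lemma disposes of the indeterminacy of $f$.

\begin{lemma}\label{open}
Either the $K'$-rational curves are dense in $X$ for some finite
extension $K'/K$, or $f$ restricts to an automorphism of a dense open
subset $U\subset X$.
\end{lemma}

\begin{proof}
Factor $f$ as in Theorem \ref{flops}. Let $I$ be the closed set of points
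whose successive images meet one of the flopped planes. Sorting these
points by the first step at which this happens, we see that $I$ is a
finite union of locally closed sets isomorphic to open subsets of
$\P^2$. So $I$ is a finite union of rational surfaces. The inverse
sequence of flops gives a similar set $I'$, and $f$ is an isomorphism
from $X\setminus I$ onto $X\setminus I'$.

Choose a finite extension $K'$ over which $f$ is defined and over which
every component of $I$ and $I'$ is defined and birational to $\P^2$. Let
$\mathcal S$ be the smallest set of surfaces which contains these
components, contains the strict transform $f(S)$ whenever
$S\in\mathcal S$ and $S\not\subset I$, and contains $f^{-1}(S)$ whenever
$S\in\mathcal S$ and $S\not\subset I'$. Every member of $\mathcal S$ is
birational to $\P^2$ over $K'$, so it contains a dense set of
$K'$-rational curves.

Let $J$ be the closure of the union of the members of $\mathcal S$. If
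$J=X$, the first alternative holds. In any case $f$ maps $J\setminus I$
onto $J\setminus I'$. So if $J\neq X$, we can take $U=X\setminus J$.
\end{proof}

In the two propositions below we assume that such a set $U$ is given.
Images of subvarieties meeting $U$ are strict transforms. The divisors
contained in $X\setminus U$ are permuted by $f$, so they are periodic.

Let $D$ be a uniruled prime divisor. There are a smooth irreducible
surface $B$ and a dominant morphism $u\colon\P^1\times B\to D$. We put
$R_b=u(\P^1\times\{b\})$. The degrees $H\cdot R_b$ are bounded.

\begin{proposition}\label{padic}
Suppose that $D$ is not periodic. Then there are an iterate $g=f^M$,
$M>0$, and a Zariski dense subset $B'\subset B(k)$ with the following
properties. For $b\in B'$ the set $R_b$ is a curve meeting $U$, the
closure $Z_b$ of $\bigcup_{j\geq0}g^j(R_b)$ is irreducible and
$g$-invariant, and $\sigma$ restricts to a non-zero $2$-form on the
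smooth locus of $Z_b$.
\end{proposition}

\begin{proof}
Let $t$ be an affine coordinate on $\P^1$. Choose a $k$-point
$(t_0,b_0)$ such that $z_0=u(t_0,b_0)$ is a smooth point of $D\cap U$ and
$u$ is \'etale at $(t_0,b_0)$.

Since $H^0(\P^1,\Omega^1)=0$, the contraction of $u^*\sigma$ with
$\partial_t$ vanishes. As $\sigma$ is non-degenerate, at every point
$z=u(t,b)$ with $(t,b)$ near $(t_0,b_0)$ we have
\begin{equation}\label{perp}
T_zD=\{v\in T_zX \mid \sigma(v,\partial_tu)=0\}.
\end{equation}

Choose a finitely generated subring of $k$ over which all these data are
defined, over which $U$ has a smooth model with an automorphism $f$, and
over which $z_0$ is a section of this model. By \cite{Cas}, the ring
embeds in $\Z_p$ for some $p\geq3$. Extend the embedding to
$k\subset\overline\Q_p$.

Let $\Delta$ be the set of $\Z_p$-points of the model with the same
reduction as $z_0$. The map $f$ permutes the finitely many
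$\mathbb F_p$-points, so some iterate preserves $\Delta$. Local
coordinates centred at $z_0$, divided by $p$, identify $\Delta$ with
$\Z_p^4$. In these coordinates, functions regular at the reduction of
$z_0$ belong to $\Z_p\langle x\rangle$, and our iterate is congruent
modulo $p$ to an invertible affine map. A further iterate $g=f^M$ is
therefore congruent to the identity. Let $\phi(s,x)$ be its interpolation
from Theorem \ref{flow}. By continuity
$\phi(s+s',x)=\phi(s,\phi(s',x))$, so $\phi$ is the flow of the analytic
vector field $\xi=\partial_s\phi|_{s=0}$.

Suppose that $\xi$ were tangent to $D$ on a neighbourhood of $z_0$ in
$D(\Q_p)$. Then for small $s$ the flow would map a smaller neighbourhood
into $D$. That neighbourhood is Zariski dense in $D$. Taking $s=p^a$ with
$a$ large, we would get $g^{p^a}(D)=D$, contrary to the hypothesis.

Hence there is a non-empty open set of points
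$(t,b)\in(\P^1\times B)(\Q_p)$, close to $(t_0,b_0)$, at which $\xi$ is
not tangent to $D$. By \eqref{perp}, at these points
\begin{equation}\label{nonzero}
\sigma(\xi,\partial_tu)\neq0 .
\end{equation}
The field $k\cap\Q_p$ is dense and algebraically closed in $\Q_p$. Using
\'etale coordinates, we see that the points defined over this field are
dense in our open set. Let $B'$ be the set of their projections to $B$.
It is Zariski dense.

Take one of these points $(t_1,b)$. For a large integer $e$ the map
$$
\Phi(s,\tau)=\phi\bigl(s,\,u(t_1+p^e\tau,\,b)\bigr),
\qquad (s,\tau)\in\Z_p^2,
$$
is given by elements of $\Z_p\langle s,\tau\rangle$. The non-negative
integers are dense in $\Z_p$, and the disc parametrized by $\tau$ is
Zariski dense in $R_b$. Therefore the Zariski closure of the image of
$\Phi$ is $Z_b$. It is irreducible over $\Q_p$ because
$\Q_p\otimes\Z_p\langle s,\tau\rangle$ is a domain. It is geometrically
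irreducible because its $\Q_p$-points are dense. Since
$g(Z_b)\subset Z_b$, it is invariant.

Finally, $\Phi^*\sigma\neq0$ by \eqref{nonzero}, and $\Phi$ maps a dense
subset of $\Z_p^2$ to the smooth locus of $Z_b$. So $\sigma$ does not
vanish on that locus.
\end{proof}

We now turn to invariant surfaces. We shall use twice the fact that a
projective surface which is not uniruled contains only finitely many
rational curves of bounded degree.

\begin{lemma}\label{k3}
For every $\Lambda>1$ there is $\kappa_0>0$ with the following property.
Let $\gamma$ be an automorphism of a projective K3 surface $Y$. Let
$\theta_\pm$ be non-zero nef classes with
$\gamma^*\theta_\pm=\Lambda^{\pm1}\theta_\pm$, and let $R\subset Y$ be a
rational curve with infinite orbit. Then
$$
\kappa_0\,(\theta_+\cdot\theta_-)\leq(\theta_+\cdot R)(\theta_-\cdot R).
$$
\end{lemma}

\begin{proof}
Decompose the class of $R$ as $R_++R_-+R_0$ according to \eqref{dec}, and
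put
$$
\kappa=R_+\cdot R_-
=\frac{(\theta_+\cdot R)(\theta_-\cdot R)}{\theta_+\cdot\theta_-}\geq0 .
$$
If $\theta_+\cdot R=0$, the curves $\gamma^j(R)$ with $j\geq0$ have
bounded degree, which is impossible. The same applies to $\theta_-$ and
$j\leq0$. So $\kappa>0$. We have to bound $\kappa$ from below, and we may
assume $\kappa\leq1$.

Consider the integers
$$
a_j=R\cdot(\gamma^*)^jR=\kappa(\Lambda^j+\Lambda^{-j})
+R_0\cdot(\gamma^*)^jR_0 .
$$
The class $R_0$ lies in an invariant negative definite subspace, and
$R^2\geq-2$ by adjunction. Hence
$$
|R_0\cdot(\gamma^*)^jR_0|\leq-R_0^2=2\kappa-R^2\leq4 .
$$
Thus $|a_j|\leq\Lambda^j+5$ for $j\geq0$, and
$\kappa=\lim_{j\to\infty}\Lambda^{-j}a_j$.

The sequence $(a_j)$ satisfies the linear recurrence given by the
characteristic polynomial of $\gamma^*$ on $\NS(Y)$. This is a monic
integer polynomial of degree at most $20$ whose roots have modulus at
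most $\Lambda$, so there are finitely many possibilities for it. There
are also finitely many possibilities for $a_0,\dots,a_{19}$. Therefore
$\kappa$ belongs to a finite set of positive numbers depending only on
$\Lambda$.
\end{proof}

\begin{proposition}\label{degree}
Fix an iterate $g=f^M$, $M>0$. There is a constant $C$ with the following
property. Let $Z\not\subset\Supp E$ be an irreducible $g$-invariant
surface on whose smooth locus $\sigma$ does not vanish identically. Let
$R\subset Z$ be a rational curve which meets $U$ and whose $g$-orbit is
dense in $Z$. Then
$$
A^2\cdot Z\leq C\,(H\cdot R)^2 .
$$
\end{proposition}

\begin{proof}
Put $\Lambda=\lambda^M$.

\medskip
\noindent{\bf Step 1. The minimal model.}
Let $\nu\colon\widetilde Z\to Z\subset X$ be a resolution which is an
isomorphism over the smooth locus. Since $\nu^*\sigma\neq0$, the surface
$\widetilde Z$ has $p_g>0$ and is not uniruled. Let
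$\pi\colon\widetilde Z\to Y$ be the morphism to its minimal model. The
map $g$ induces an automorphism $\gamma$ of $Y$.

Let $V$ be the set of smooth points of $Z\cap U$ at which $\pi$ is a
local isomorphism. It is $g$-invariant, and $\pi$ identifies it with a
$\gamma$-invariant open subset of $Y$. The curve $R$ meets $V$, because
its orbit is dense. We also write $R$ for the corresponding curve in $Y$.

Let $W\subset\NS(Y)_\R$ be the span of the curves in $Y\setminus V$.
These curves are permuted by $\gamma$, so a power of $\gamma^*$ acts
trivially on $W$. Define
$$
r=\pi_*\nu^*\colon\NS(X)_\R\longrightarrow\NS(Y)_\R .
$$
Modulo $W$, this map is induced by restriction of line bundles to $V$.
Since $g$ is regular on $V$, we have
\begin{equation}\label{equiv}
r(g^*x)\equiv\gamma^*r(x)\pmod W .
\end{equation}
Push-forward by $\pi$ preserves nefness and does not decrease
self-intersection. By \eqref{big}, therefore,
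\begin{equation}\label{rL}
r(L)=a+e,\qquad a=r(A)\text{ nef},\quad a^2\geq A^2\cdot Z>0,
\quad e\text{ effective}.
\end{equation}
In particular $r(L)$ is big.

\medskip
\noindent{\bf Step 2. $Y$ is a K3 surface.}
We claim that $r(L)\notin W$. Otherwise some $\gamma^m$, $m>0$, fixes
$r(L)$. Choose an ample real class $a'$ with $r(L)-a'$ effective. The
classes $(\gamma^{mj})^*a'$ are nef and $r(L)-(\gamma^{mj})^*a'$ is
effective, so they form a bounded set. The infinitely many rational
curves $\gamma^{mj}(R)$ then have bounded $a'$-degree, a contradiction.

So $r(\alpha_+)$ or $r(\alpha_-)$ is non-zero modulo $W$. By
\eqref{equiv}, $\gamma^*$ has the eigenvalue $\Lambda$ or $\Lambda^{-1}$.
Hence its spectral radius is $\Lambda$. The surface $Y$ is minimal, has
$p_g>0$ and contains a rational curve. By Theorem \ref{cantat} it is a K3
surface.

\medskip
\noindent{\bf Step 3. A lower bound.}
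Decompose the nef and big class $h=r(H)$ as $\theta_++\theta_-+h_0$,
according to \eqref{dec} for $\gamma$. The classes
$$
\theta_\pm=\lim_{j\to\infty}\Lambda^{-j}(\gamma^{\pm j})^*h
$$
are nef, and $\theta_+\cdot\theta_->0$ because $h^2>0$. They are
orthogonal to $W$. Comparing eigenspaces in \eqref{equiv} gives
$r(\alpha_\pm)\equiv\theta_\pm\pmod W$.

Put $\theta=\theta_++\theta_-$. Then $r(L)-\theta\in W$, so \eqref{rL}
and the Hodge index theorem give
$$
\theta^2=\theta\cdot r(L)\geq\theta\cdot a\geq\sqrt{\theta^2\,a^2}.
$$
Consequently
\begin{equation}\label{lower}
2\,\theta_+\cdot\theta_-=\theta^2\geq a^2\geq A^2\cdot Z .
\end{equation}

\medskip
\noindent{\bf Step 4. An upper bound.}
The multiplicities of the curves $\gamma^j(R)$ at points of $Y$ are
bounded independently of $j$, since $\gamma$ is an automorphism. Hence
the total and strict transforms of $\gamma^j(R)$ on $\widetilde Z$ differ
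by an exceptional divisor with bounded coefficients. It follows that
$$
(\gamma^j)^*h\cdot R=h\cdot\gamma^j(R)=H\cdot g^j(R)+O(1),
$$
where the error may depend on $Z$ and $R$, but not on $j$.

A general member of $|H|$ meets $g^j(R)$ in $H\cdot g^j(R)$ distinct
points, all in $U$. Its strict transform under $g^{-j}$ does not contain
$R$ and meets $R$ in at least as many points. So
$H\cdot g^j(R)\leq(g^j)^*H\cdot R$, the last intersection being taken
in $X$. Divide by $\Lambda^{|j|}$ and let $j\to\pm\infty$. We obtain
\begin{equation}\label{upper}
0\leq\theta_\pm\cdot R\leq\alpha_\pm\cdot R\leq c\,(H\cdot R),
\end{equation}
where $c$ is any constant for which both classes $cH-\alpha_\pm$ are
ample.

Now \eqref{lower}, Lemma \ref{k3} and \eqref{upper} give
$A^2\cdot Z\leq2c^2\kappa_0^{-1}(H\cdot R)^2$. The constants $c$ and
$\kappa_0$ do not depend on $Z$ or $R$.
\end{proof}

\begin{theorem}\label{general}
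Let $X$ be a hyperk\"ahler fourfold over $K$, of any deformation type,
and let $f$ be a loxodromic birational self-map. Suppose that $X$
contains a uniruled prime divisor which is not periodic. Then the
$K'$-rational curves are dense in $X$ for some finite extension $K'/K$.
If $f$ is an automorphism, there is a rational curve over $k$ with dense
orbit.
\end{theorem}

\begin{proof}
By Lemma \ref{open} we may assume that $f$ is an automorphism of a dense
open set $U$. If $f$ is regular, we take $U=X$. The given divisor has
infinitely many distinct transforms, all uniruled and non-periodic.
Choose one of them, $D$, which is not contained in $\Supp E$.

Let $g$ and $B'$ be given by Proposition \ref{padic}. Remove from $B'$ the
points $b$ for which $R_b$ lies in $\Supp E$ or in a periodic divisor. By
Lemma \ref{periodic} these lie in a proper closed subset of $B$, so $B'$
remains dense. We show that $Z_b=X$ for some $b\in B'$.

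Suppose not. The variety $Z_b$ has dimension at least $2$, since $\sigma$
is non-zero on it. It is not a divisor, since it is invariant and
contains $R_b$. So every $Z_b$ is a surface, and by Proposition
\ref{degree} these surfaces have bounded degree. There are infinitely
many of them, because their union contains a dense subset of the
threefold $D$.

The closure of the set of points $[Z_b]$ in the Chow variety of $X$
therefore has an irreducible component of positive dimension. A dense
open subset $T$ of this component parametrizes a flat family
$\mathcal Z\subset T\times X$ of distinct integral surfaces meeting $U$.
The automorphism $\mathrm{id}\times g$ of $T\times U$ preserves the
fibres of $\mathcal Z\cap(T\times U)$ over the dense set of points
$[Z_b]$. Hence it preserves $\mathcal Z\cap(T\times U)$, and every
surface of the family is $g$-invariant.

Choose an irreducible curve in $T$ through one of the points $[Z_b]$. The
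corresponding surfaces sweep out a $g$-invariant prime divisor. This
divisor contains $R_b$, contrary to the choice of $B'$.

So $Z_b=X$ for some $b$. Let $K'$ be a finite extension over which $f$
and the map $t\mapsto u(t,b)$ are defined. The curves $g^j(R_b)$ are
$K'$-rational, and their union is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{uniruled}, some $|mH|$ contains a uniruled divisor. Its
class does not lie in $N$. By Lemma \ref{periodic}, one of its components
is not periodic, so Theorem \ref{general} applies. The $K'$-points of
$\P^1$ are Zariski dense, and hence so is $X(K')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} it suffices to find a loxodromic birational
self-map of $X_\C$. The lattice $S$ is even and hyperbolic. The
hyperplanes orthogonal to its vectors of square $-2$ divide the positive
cone into chambers. Let $\mathcal D$ be a chamber containing an ample
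class.

There is an isometry $\psi$ of $S$ which preserves $\mathcal D$ and has
spectral radius greater than $1$. In rank $2$ the chamber is the whole
positive cone, and $\psi$ is given by Pell's equation. In rank at least
$3$, such an isometry exists except for the $118$ lattices of Nikulin and
Vinberg, for which the stabilizer of $\mathcal D$ is finite, and the
$194$ lattices classified by Brandhorst and Mezzedimi; see
\cite[Section 1]{BM}. These form our list.

Replacing $\psi$ by a power, we may assume that it acts trivially on the
discriminant group of $S$. It then extends by the identity on $S^\perp$
to a Hodge isometry of $H^2(X_\C,\Z)$ which preserves the positive cone.

We use the following results of Markman \cite[Sections 5, 6 and 9]{Ma}.
For $K3^{[2]}$-type, every such Hodge isometry is a monodromy operator.
The reflection in a prime divisor of negative square is integral. Let
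$\mathcal F$ be the part of the positive cone on which $q(\,\cdot\,,G)>0$
for all such divisors $G$. Then a Hodge monodromy operator $\psi$ with
$\psi(\mathcal F)\cap\mathcal F\neq\emptyset$ is induced by a birational
self-map.

Let $G$ be a prime divisor of negative square, and let $\epsilon$ be the
primitive class on its ray. Since the reflection is integral,
$q(\epsilon)$ divides twice the divisibility of $\epsilon$ in
$H^2(X_\C,\Z)$. This lattice is the sum of an even unimodular lattice
and $\langle-2\rangle$. So the divisibility is $1$ or $2$, and in the
second case $q(\epsilon)\equiv-2\pmod 8$. In both cases $q(\epsilon)=-2$.
Therefore $q(\,\cdot\,,G)$ has constant sign on $\mathcal D$, and
$\mathcal D\subset\mathcal F$. Since $\psi$ preserves $\mathcal D$, it is
induced by a birational self-map, and this map is loxodromic.
\end{proof}

\begin{remark}
The first case of Theorem \ref{main2} includes, for instance,
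$S=\langle2\rangle\oplus\langle-6\rangle$. Such a fourfold has no rational
Lagrangian fibration and is not birational to the Hilbert square of a K3
surface.
\end{remark}

\begin{remark}
We obtain a dense orbit of a curve, or of a union of surfaces. We do not
prove that $f$ has a $\overline\Q$-point with dense orbit. The method also
stops at dimension four: on a sixfold the orbit of a curve could be
trapped in an invariant fourfold, for which we have no analogue of
Lemma \ref{k3}.
\end{remark}

{\small
\begin{thebibliography}{CMP}

\bibitem[Am]{Am} E. Amerik, {\em On an automorphism of $Hilb^{[2]}$ of
certain K3 surfaces}, arXiv:0907.3487.

\bibitem[ABR]{ABR} E. Amerik, F. Bogomolov, M. Rovinsky, {\em Remarks on
endomorphisms and rational points}, Compos. Math. 147 (2011), 1819--1842.

\bibitem[AL]{AL} E. Amerik, M. Lozhkin, {\em An example of potential
density on $Hilb^3$ of a K3 surface}, arXiv:2412.05080.

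\bibitem[AV]{AV} E. Amerik, C. Voisin, {\em Potential density of rational
points on the variety of lines of a cubic fourfold}, Duke Math. J. 145
(2008), 379--408.

\bibitem[BGT]{BGT} J. Bell, D. Ghioca, T. Tucker, {\em The dynamical
Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010),
1655--1675.

\bibitem[BT]{BT} F. Bogomolov, Yu. Tschinkel, {\em Density of rational
points on elliptic K3 surfaces}, Asian J. Math. 4 (2000), 351--368.

\bibitem[Bo]{Bo} S. Boucksom, {\em Divisorial Zariski decompositions on
compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004),
45--76.

\bibitem[BM]{BM} S. Brandhorst, G. Mezzedimi, {\em Borcherds lattices and
K3 surfaces of zero entropy}, arXiv:2211.09600.

\bibitem[Cam]{Cam} F. Campana, {\em Orbifolds, special varieties and
classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.

\bibitem[Can]{Can} S. Cantat, {\em Dynamique des automorphismes des
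surfaces projectives complexes}, C. R. Acad. Sci. Paris 328 (1999),
901--906.

\bibitem[Cas]{Cas} J. W. S. Cassels, {\em An embedding theorem for
fields}, Bull. Austral. Math. Soc. 14 (1976), 193--198.

\bibitem[CMP]{CMP} F. Charles, G. Mongardi, G. Pacienza, {\em Families of
rational curves on holomorphic symplectic varieties and applications to
$0$-cycles}, arXiv:1907.10970.

\bibitem[Go]{Go} T. Gong, {\em On potential density of rational points on
hyperk\"ahler varieties}, arXiv:2611.00311.

\bibitem[HT]{HT} B. Hassett, Yu. Tschinkel, {\em Flops on holomorphic
symplectic fourfolds and determinantal cubic hypersurfaces}, J. Inst.
Math. Jussieu 9 (2010), 125--153.

\bibitem[Hu]{Hu} D. Huybrechts, {\em Compact hyperk\"ahler manifolds:
basic results}, Invent. Math. 135 (1999), 63--113; erratum, 152 (2003),
209--212.

\bibitem[Ma]{Ma} E. Markman, {\em A survey of Torelli and monodromy
results for holomorphic-symplectic varieties}, in Complex and
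differential geometry, Springer Proc. Math. 8 (2011), 257--322.

\bibitem[MX]{MX} Y. Matsuzawa, J. Xie, {\em Arithmetic degree and its
application to Zariski dense orbit conjecture}, preprint, 2024.

\bibitem[MP]{MP} G. Mongardi, G. Pacienza, {\em Regenerations and
applications}, arXiv:2310.18248.

\bibitem[Po]{Po} B. Poonen, {\em $p$-adic interpolation of iterates},
Bull. Lond. Math. Soc. 46 (2014), 525--527.

\bibitem[PD]{PD} {\em Potential density for hyper-K\"ahler fourfolds},
arXiv:2612.42794.

\bibitem[WW]{WW} J. Wierzba, J. Wi\'sniewski, {\em Small contractions of
symplectic $4$-folds}, Duke Math. J. 120 (2003), 65--95.

\end{thebibliography}
}

\end{document}
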